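\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{problem}[Theorem]{Riemann--Hilbert Problem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\1}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\newcommand{\rr}{\mathfrak r}
\newcommand{\mm}{\mathfrak m}

\title{Universal Painlev\'e IV Asymptotics\\ for Orthogonal Polynomials in the Complex Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the large degree behaviour of the polynomials orthogonal in the plane with respect to $|z-a|^{2c}e^{-nQ(z)}$, when $a$ lies within $O(n^{-1/2})$ of the outer boundary of the droplet. Here $c>-1$, and $Q$ is any potential that is real-analytic near a regular outer boundary. The asymptotics are governed by a solution of the Painlev\'e~IV equation that does not depend on $Q$, and we prove that this solution has no real poles. The case $Q=|z|^2$, $-1<c<0$, which describes the critical lemniscate ensemble, was treated by Bertola, Elias Rebelo and Grava under a no-pole hypothesis that their numerics suggested could not be removed. We also prove the formula predicted by Dea\~no and Simm for non-integer moments of the Ginibre characteristic polynomial at the edge.
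\end{abstract}

\section{Introduction}

The polynomials studied here originate in the normal matrix model. For an external potential $W$, its eigenvalues have the joint density
\[
\frac1{Z_{n,N}}\prod_{i<j}|\lambda_i-\lambda_j|^2\,e^{-N\sum_{j=1}^nW(\lambda_j)}
\]
with respect to the area measure $dA$. Their correlations are expressed through the monic polynomials $p_j$ orthogonal with respect to $e^{-NW}dA$. As $n,N\to\infty$ with $n/N\to T$, the eigenvalues fill a compact set called the droplet. For
\begin{equation}\label{W}
W(\lambda)=|\lambda|^{2d}-t\big(\lambda^d+\bar\lambda^d\big),\qquad d\ge2,\quad t>0,
\end{equation}
the droplet is $\{|\lambda^d-t|\le t_c\}$, where $t_c=\sqrt{T/d}$. At $t=t_c$ it consists of $d$ lobes that meet at the origin, where $\Delta W$ vanishes.

The rotational symmetry converts this singular point into a point charge. Given a potential $Q$, a point $a$ and $c>-1$, let $P_n$ be the monic polynomial of degree $n$ with
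\begin{equation}\label{Pn}
\int_\C P_n(z)\,\bar z^j\,|z-a|^{2c}e^{-nQ(z)}\,dA(z)=h_n\delta_{jn},\qquad j=0,\dots,n.
\end{equation}
If $NW(\lambda)=kQ(a-\lambda^d/t_c)+\text{const}$, a change of variable gives
\begin{equation}\label{fold}
p_{kd+\ell}(\lambda)=(-t_c)^k\lambda^\ell P_k\big(a-\lambda^d/t_c\big),\qquad c=-\gamma,\quad \gamma=\frac{d-\ell-1}d,\quad 0\le\ell<d.
\end{equation}
The potential \eqref{W} with $NT=kd$ corresponds to $Q=|z|^2$ and $a=t/t_c$. For any other $Q$, the same $d$-fold singular point appears when $a$ reaches a regular boundary point of the droplet of $Q$.

For $Q=|z|^2$ and $|a|\ne1$, the asymptotics of $P_n$ were found in \cite{BGM,LY}. Bertola, Elias Rebelo and Grava \cite[Theorem~1.3]{BEG} treated the transition for $c=-\gamma$, with $\mathcal S=\sqrt k(t^2/t_c^2-1)$ bounded. Their formulas involve a Painlev\'e~IV transcendent and assume that it has no pole at $\mathcal S$. They verified this for $\mathcal S<-0.77\ldots$ and reported numerical evidence of poles further to the right. The same exceptional set limits the description of the local statistics in \cite{BLY}. Painlev\'e~IV had appeared earlier for modified Laguerre weights \cite{DK}, and the absence of real poles is also raised, for the related Clarkson--McLeod solutions, in \cite{XXZ}.

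The moments of the Ginibre characteristic polynomial, which are the partition functions of \eqref{Pn} for $Q=|z|^2$, are known away from the edge \cite{WW,By}. At the edge they were computed for integer $c$ by Dea\~no and Simm \cite{DS}, who predicted that their formula extends to all $c$ and that Painlev\'e~IV should arise for many other planar models. For general $Q$, Hedenmalm and Wennman \cite{HW} obtained the asymptotics of $P_n$ in the absence of a charge. See \cite{He} for another approach, \cite{CW} for edge universality of the correlation kernel, and \cite{BDHK} for Fisher--Hartwig asymptotics with charges in the bulk.

In this paper we show that the exceptional set is empty, and that the Painlev\'e~IV asymptotics hold for all $c>-1$ and for a general class of potentials.

\subsection{Asymptotics of orthogonal polynomials: statement of the results}

Section~\ref{sec2} associates with each $c$ a Fredholm determinant $\tau_c(s)$, entire in $s$. Wherever $\tau_c(s)\ne0$, it also defines a number $\alpha(s)$ and an entire function $f(\zeta;s)$ through a Riemann--Hilbert problem. We write $\sigma=\tau_c'/\tau_c$. For $c=-\gamma$ and $s=-\mathcal S$ this is the problem of \cite{BEG}, whose functions $H$, $U$, $Z$, $Y$ are recalled in \eqref{dict}.

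\begin{Theorem}[absence of poles]\label{thm1}
Let $c>-1$. Then $\tau_c(s)>0$ for every real $s$, and $\sigma$ is a real-analytic solution on $\R$ of the $\sigma$-form of Painlev\'e~IV,
\begin{equation}\label{sP4}
(\sigma'')^2+4(\sigma')^2(\sigma'+c)-(s\sigma'-\sigma)^2=0.
\end{equation}
If $-1<c<0$, then $H$, $U$, $Z$ and the transcendent $Y$ have no real poles, and $\alpha=-Z/U$ has no real zeros.
\end{Theorem}

\begin{Definition}
A continuous function $Q\colon\C\to\R$ with $\liminf_{z\to\infty}Q(z)/\log|z|^2>1$ is \emph{admissible} if there are an analytic Jordan curve $\Gamma$, with exterior $\Omega$, and a subharmonic function $\check Q\le Q$ on $\C$ such that:
\begin{enumerate}\itemsep=0pt
\item near $\Gamma$, $Q$ is real-analytic, $\partial\bar\partial Q>0$, and $\check Q$ is $C^1$;
\item $\check Q=Q$ on $\Gamma$ and at all nearby points inside $\Gamma$;
\item in $\Omega$, $\check Q$ is harmonic, $\check Q<Q$, and $\check Q=\log|z|^2+O(1)$ at infinity.
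\end{enumerate}
\end{Definition}

One should think of $\check Q$ as the obstacle function of $Q$ and of $\Gamma$ as the outer boundary of the droplet. Nothing is required of the droplet further inside.

Let $\phi$ map $\Omega$ conformally onto $\{|w|>1\}$, with $\phi(\infty)=\infty$ and $\rr=1/\phi'(\infty)>0$. Let $\mathcal G$ and $\mathcal H$ be holomorphic in $\Omega\cup\{\infty\}$ and real at infinity, with $\Re\mathcal G=Q$ and $\Re\mathcal H=\frac14\log\partial\bar\partial Q$ on $\Gamma$. All three functions continue across $\Gamma$. Put
\[
\Phi_n=\sqrt{\rr\phi'}\,(\rr\phi)^n\,e^{\frac n2(\mathcal G-\mathcal G(\infty))+\mathcal H-\mathcal H(\infty)},\qquad
\mathcal D(z)=\Big(\frac{\rr\phi(z)}{z-a}\Big)^c.
\]
Here and below, $\mathcal D$ and the powers of $\rr\phi'$ are the branches equal to $1$ at infinity. The function $\Phi_n$ is the leading term found in \cite{HW}. The scaling variables are
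\[
\mu=\frac{\sqrt{n\,\partial\bar\partial Q(a)}}{|\phi'(a)|},\qquad s=\mu\big(1-|\phi(a)|^2\big).
\]

\begin{Theorem}[double scaling limit]\label{thm2}
Let $Q$ be admissible, $c>-1$ and $L>0$. The following hold as $n\to\infty$, uniformly for $\operatorname{dist}(a,\Gamma)\le L/\sqrt n$.
\begin{itemize}
\item[$(1)$] For $z\in\Omega$ bounded away from $\Gamma$,
\[
P_n(z)=\Phi_n(z)\mathcal D(z)\Big(1-\frac{\sigma(s)}{\mu}\,\frac{\phi(a)}{\phi(z)-\phi(a)}+O(n^{-1})\Big).
\]
\item[$(2)$] For $\operatorname{dist}(z,\Gamma)\le L/\sqrt n$ and $z$ bounded away from $a$,
\[
P_n(z)=\Phi_n(z)\mathcal D(z)\big(1+O(n^{-1/2})\big).
\]
\item[$(3)$] For $|z-a|\le L/\sqrt n$, with $\zeta=\mu(\phi(z)/\phi(a)-1)$,
\[
P_n(z)=\Phi_n(z)\,\mu^c\,(\rr\phi'(a))^c\big(f(\zeta;s)+O(n^{-1/2})\big).
\]
\item[$(4)$] The squared norm is
\[
h_n=\sqrt{2\pi^3/n}\;\rr^{2n+2c+1}e^{-n\mathcal G(\infty)-2\mathcal H(\infty)}\Big(1+\frac{\sigma(s)}\mu+O(n^{-1})\Big).
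\]
\end{itemize}
\end{Theorem}

For $Q=|z|^2$ we have $\Phi_n=z^n$, $\mu=\sqrt n$ and $s=\sqrt n(1-|a|^2)$. In this case we can also describe $P_n$ inside the droplet, where the Szeg\H o curve $\mathcal C=\{|ze^{1-z}|=1,\ |z|\le1\}$ separates two regimes.

\begin{Theorem}\label{thm3}
Let $Q=|z|^2$, $c>-1$ and $a>0$. Let $A_n$ and $B_n$ denote expressions of the form
\begin{align*}
A_n&=z^n\Big(1-\frac az\Big)^{-c}\Big(1-\frac{\sigma(s)}{\sqrt n\,(z-1)}+O(n^{-1})\Big),\\
B_n&=a^nn^{(c-1)/2}e^{na(z-a)}\Big(\frac{\alpha(s)}{z-1}+O(n^{-1/2})\Big).
\end{align*}
Uniformly for $s$ in any compact subset of $\R$, we have $P_n=A_n$ on closed subsets of the exterior of $\mathcal C$, $P_n=A_n+B_n$ near $\mathcal C$ and away from $z=1$, and $P_n=B_n$ on compact subsets of the interior of $\mathcal C$.
\end{Theorem}

Through \eqref{fold}, Theorems~\ref{thm2} and~\ref{thm3} give the asymptotics of \cite[Theorem~1.3]{BEG} for every real $\mathcal S$. When comparing the formulas, note that our prefactors contain $\lambda^d-t$ rather than $\lambda^d-t_c$, and that the interior term carries $k^{-(1+\gamma)/2}$, as in part (2) of that theorem.

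The last result concerns the Ginibre matrix $X_n$, whose entries are independent complex Gaussians of variance $1/n$. We write $G$ for the Barnes function.

\begin{Theorem}\label{thm4}
Uniformly for $|a|\le1+L/\sqrt n$ and for $c$ in compact subsets of $\{\Re c>-1\}$,
\[
\mathbb E|\det(X_n-a)|^{2c}=\frac{(2\pi)^{c/2}}{G(1+c)}\,n^{c^2/2}e^{nc(|a|^2-1)}\Big(\tau_c\big(\sqrt n(1-|a|^2)\big)+O(n^{-1/2})\Big).
\]
For the potential \eqref{W} with $n=kd=NT$, uniformly for $\mathcal S\le L$,
\[
\frac{Z_{n,N}(t)}{Z_{n,N}(0)}=e^{(n-\frac{d-1}2)Nt^2}\prod_{j=1}^{d-1}\tau_{-j/d}(-\mathcal S)\,\big(1+O(n^{-1/2})\big).
\]
\end{Theorem}

This is the extension predicted in \cite{DS}, with the Painlev\'e function specified by our Fredholm determinant. We prove it only for the Gaussian potential. For general $Q$ we also make no claim about $P_n$ in the bulk of the droplet.

Section~\ref{sec2} treats the Painlev\'e problem and shows that the zeros of $\tau_c$ are simple. Section~\ref{sec3} exhibits $\tau_c$ as a limit of positive quantities, which leaves no room for a simple real zero, and proves Theorems~\ref{thm1}, \ref{thm3} and~\ref{thm4}. Section~\ref{sec4} proves Theorem~\ref{thm2} by transplanting the Gaussian polynomial to $\Gamma$, using a conformal coordinate in which $\partial\bar\partial Q$ is constant along the boundary.

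\section{Painlev\'e IV and its $\tau$-function}\label{sec2}

We first write the model problem as an integral equation, and then derive the differential equations in $s$. Both steps follow the pattern of \cite{BEG,JM}. We give the details because we need all values of $c$.

\subsection{Riemann--Hilbert problem and Fredholm determinant}

Let $\Sigma_1$ be the positively oriented boundary of the set of points at distance less than $1$ from $(-\infty,0]$. Let $\Sigma_2=2+i\R$, oriented upwards. With the principal branch, set
\[
\omega(\zeta)=\zeta^{-c}e^{-\zeta^2/2+s\zeta}.
\]

\begin{problem}\label{RHP}
The $2\times2$ matrix $M(\zeta)$ is analytic off $\Sigma_1\cup\Sigma_2$, equals $\1+O(1/\zeta)$ at infinity, and has continuous boundary values related by
\[
M_+=M_-\begin{pmatrix}1&\omega\\0&1\end{pmatrix}\ \text{ on }\Sigma_1,\qquad
M_+=M_-\begin{pmatrix}1&0\\-1/\omega&1\end{pmatrix}\ \text{ on }\Sigma_2.
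\]
\end{problem}

By the Plemelj formula, this is equivalent to
\begin{equation}\label{inteq}
M_{j1}(\zeta)=\delta_{j1}-\frac1{2\pi i}\int_{\Sigma_2}\frac{M_{j2}(\xi)\,d\xi}{\omega(\xi)(\xi-\zeta)},\qquad
M_{j2}(\zeta)=\delta_{j2}+\frac1{2\pi i}\int_{\Sigma_1}\frac{\omega(\eta)M_{j1}(\eta)\,d\eta}{\eta-\zeta}.
\end{equation}
Eliminating the first column gives $(1-K)M_{12}=u$ and $(1-K)M_{22}=1$ on $\Sigma_2$, where
\begin{equation}\label{K}
u(\xi)=\frac1{2\pi i}\int_{\Sigma_1}\frac{\omega(\eta)\,d\eta}{\eta-\xi},\qquad
K(\xi,\xi')=\frac1{(2\pi i)^2\,\omega(\xi')}\int_{\Sigma_1}\frac{\omega(\eta)\,d\eta}{(\xi-\eta)(\xi'-\eta)}.
\end{equation}
The operator $K$ acts on bounded continuous functions on $\Sigma_2$. For real $s$ bounded below, its kernel is $O(e^{-s}|\xi'|^{-2})$. By Hadamard's inequality, the Fredholm series
\[
\tau_c(s)=\det(1-K)
\]
is entire in $s$ and tends to $1$ as $s\to+\infty$.

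Where $\tau_c(s)\ne0$, the problem has a unique solution, and $\det M=1$. The densities in \eqref{inteq} are analytic and decay faster than any power. Hence $M\sim\1+M_1/\zeta+M_2/\zeta^2+\cdots$ at infinity, and this expansion may be differentiated in $\zeta$ and $s$. For real $c$ and $s$, symmetry under conjugation shows that $\tau_c$, $M_1$ and $M(0)$ are real.

Let $\chi_1$ and $\chi_2$ be the indicator functions of the regions outside $\Sigma_1$ and to the left of $\Sigma_2$, respectively. The jump relations show that
\[
f(\zeta;s)=\zeta^{-c}\chi_1M_{11}(\zeta)+e^{\zeta^2/2-s\zeta}\chi_2M_{12}(\zeta)
\]
is entire. We put $\alpha=(M_1)_{12}$, $\beta=(M_1)_{21}$ and $m_{ij}=M_{ij}(0)$.

\begin{Lemma}\label{lem22}
Where $\tau_c\neq0$, we have $M_1=\left(\begin{smallmatrix}-\sigma&\alpha\\ \beta&\sigma\end{smallmatrix}\right)$ and $m_{22}=\tau_{c+1}/\tau_c$. As $s\to+\infty$,
\begin{equation}\label{large}
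\alpha=-s^{c-1}\Big(\frac1{\Gamma(c)}+o(1)\Big),\qquad \beta=\frac{s^ce^{-s^2/2}}{\sqrt{2\pi}}\,(1+o(1)).
\end{equation}
\end{Lemma}

\begin{proof}
The kernel $\partial_sK=u(\xi)/(2\pi i\,\omega(\xi'))$ has rank one. Therefore
\[
\sigma=-\frac1{2\pi i}\int_{\Sigma_2}\frac{M_{12}}{\omega}\,d\xi=-(M_1)_{11}.
\]
Moreover $M_1$ is traceless, because $\det M=1$.

Replacing $c$ by $c+1$ and conjugating by $\xi$ inserts the factor $\xi/\eta=1+(\xi-\eta)/\eta$ in the integral defining $K$. This adds to $K$ a kernel independent of $\xi$. The rank one formula and \eqref{inteq} then give
\[
\frac{\tau_{c+1}}{\tau_c}=1-\frac1{(2\pi i)^2}\int_{\Sigma_2}\frac{M_{22}(\xi')}{\omega(\xi')}\int_{\Sigma_1}\frac{\omega(\eta)\,d\eta}{\eta(\xi'-\eta)}\,d\xi'
=1+\frac1{2\pi i}\int_{\Sigma_1}\frac{\omega M_{21}}\eta\,d\eta=m_{22}.
\]

For large $s$, the Neumann series gives $M_{11}=1+O(e^{-s})$ on $\Re\zeta\le1$ and $M_{22}=1+O(e^{-s})$ on $\Re\zeta\ge2$. In $\alpha=-\frac1{2\pi i}\int_{\Sigma_1}\omega M_{11}\,d\eta$, contract the contour by the factor $1/s$ and use Hankel's formula. In $\beta=\frac1{2\pi i}\int_{\Sigma_2}M_{22}\,\omega^{-1}d\xi$, move the contour to $\Re\xi=s$. This proves \eqref{large}.
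\end{proof}

For $c=-\gamma$, collapse $\Sigma_1$ onto the negative axis and conjugate by $\sigma_3=\operatorname{diag}(1,-1)$. The result is \cite[Riemann--Hilbert Problem~2.2]{BEG} at $\mathcal S=-s$, and in the notation used there
\begin{equation}\label{dict}
H=-\sigma,\qquad U=-\beta,\qquad Z=\alpha\beta,\qquad Y=-s-\beta'/\beta.
\end{equation}

\subsection{The Lax pair}

\begin{Proposition}\label{prop23}
Where $\tau_c\ne0$, the function $\sigma$ satisfies \eqref{sP4}, and
\begin{equation}\label{atzero}
\sigma'=\alpha\beta=c\,m_{12}m_{21},\quad \beta'+s\beta=-c\,m_{21}m_{22},\quad m_{21}'=\beta m_{11},\quad m_{12}'=-\alpha m_{22}.
\end{equation}
Every zero of $\tau_c$ is simple.
\end{Proposition}

\begin{proof}
The matrix $M\omega^{\sigma_3/2}$ has constant jumps. Hence
\[
A=M_\zeta M^{-1}+\tfrac12\big(s-\zeta-c/\zeta\big)M\sigma_3M^{-1},\qquad B=M_sM^{-1}+\tfrac12\zeta M\sigma_3M^{-1}
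\]
have no jumps. By Liouville's theorem, $B$ is linear in $\zeta$, and $A$ is linear plus a simple pole at $0$.

Write $M\sigma_3M^{-1}\sim\sigma_3+2\sum_{j\ge0}B_j\zeta^{-j-1}$, so that $B_0=\left(\begin{smallmatrix}0&-\alpha\\ \beta&0\end{smallmatrix}\right)$. The expansion of $B$ gives $B=\frac12\zeta\sigma_3+B_0$ and $B_1=-M_1'$. In particular $\partial_sM(0)=B_0M(0)$. The $(1,1)$ entry of $(M\sigma_3M^{-1})^2=\1$, at orders $\zeta^{-2}$ and $\zeta^{-3}$, gives
\[
\sigma'=\alpha\beta,\qquad (B_2)_{11}=\alpha'\beta-\alpha\beta'.
\]
The coefficient of $\zeta^{-2}$ in $A$, which is $-M_1+sB_1-B_2-cB_0$, must vanish. Thus $\alpha'\beta-\alpha\beta'=\sigma+s\sigma'$. Computing the residue of $A$ at infinity and at $0$ gives
\begin{equation}\label{res}
\begin{pmatrix}-\sigma'-\frac c2&\alpha'-s\alpha\\ \beta'+s\beta&\sigma'+\frac c2\end{pmatrix}=-\frac c2\,M(0)\sigma_3M(0)^{-1}.
\end{equation}
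This completes the proof of \eqref{atzero}.

The quantities $\beta(\alpha'-s\alpha)$ and $\alpha(\beta'+s\beta)$ have sum $\sigma''$ and difference $\sigma-s\sigma'$. Taking the determinant of \eqref{res} shows that their product is $-(\sigma')^2(\sigma'+c)$. This is \eqref{sP4}.

At a zero $s_0$ of order $r$ we have $\sigma\sim r/(s-s_0)$. The coefficient of $(s-s_0)^{-6}$ in \eqref{sP4} is $4r^2-4r^3$, so $r=1$.
\end{proof}

\section{Gaussian orthogonal polynomials and their Riemann--Hilbert problem}\label{sec3}

In this section $Q=|z|^2$, and after a rotation $a>0$. Set
\[
\ep=n^{-1/2},\qquad s=\sqrt n(1-a^2),\qquad \varphi(w)=(1-1/w)^ce^{-na^2w}.
\]
As in \cite{BBLM,BGM,LY}, the planar orthogonality reduces to a contour. For a polynomial $P$ and an integer $k\ge0$,
\begin{equation}\label{contour}
\int_\C P(z)(\bar z-a)^k|z-a|^{2c}e^{-n|z|^2}dA=\frac{\pi\Gamma(k+c+1)}{n^{k+c+1}a^k}\,\frac1{2\pi i}\oint P(aw)\varphi(w)\frac{dw}{w^{k+1}},
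\end{equation}
where the contour encircles $[0,1]$. To check this, write $|z|^2=|z-a|^2+a(\bar z-a)+az$ and expand $P(z)e^{-naz}$ in powers of $z-a$. The power $(z-a)^j$ contributes $\pi n^{-k-c-1}\Gamma(j+c+1)(-a)^{j-k}/(j-k)!$ to both sides if $j\geq k$, and $0$ otherwise.

The moment in Theorem~\ref{thm4} is the ratio of the Gram determinants with and without the charge. So \eqref{contour} gives the representation (compare \cite{WW,DS})
\begin{equation}\label{toep}
\mathbb E|\det(X_n-a)|^{2c}=n^{-nc}\frac{G(n+c+1)}{G(c+1)G(n+1)}\,D_n(\varphi),
\end{equation}
where $D_n(\varphi)$ is the Toeplitz determinant formed from the Laurent coefficients of $\varphi$ in $|w|>1$.

\subsection{The Riemann--Hilbert problem}

Let $w=z/a=1+\ep\zeta$ and
\[
\omega_\ep(\zeta)=\ep^c(1-1/w)^{-c}w^ne^{-na^2(w-1)}=\zeta^{-c}(1+\ep\zeta)^{n+c}e^{-\zeta/\ep+s\zeta}.
\]
Let $\Sigma_1^\ep$ be the boundary of the $1$-neighbourhood of $[-1/\ep,0]$. Define $M^\ep$, $K^\ep$, $\chi_1$, $\chi_2$ as in Section~\ref{sec2}, with $\omega_\ep$ and $\Sigma_1^\ep$ in place of $\omega$ and $\Sigma_1$.

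\begin{Lemma}\label{lem31}
For large $n$ we have $D_n(\varphi)=e^{cna^2}\det(1-K^\ep)$. For real $c>-1$ this is positive, and
\begin{gather}
P_n(z)=z^n(1-a/z)^{-c}\chi_1M^\ep_{11}(\zeta)+a^n\ep^{-c}e^{na(z-a)}\chi_2M_{12}^\ep(\zeta),\label{rep}\\
h_n=\pi n^{-n-c-1}\Gamma(n+c+1)\,M_{11}^\ep(-1/\ep).\label{hrep}
\end{gather}
\end{Lemma}

\begin{proof}
We use the identity of Geronimo--Case and Borodin--Okounkov \cite{GC,BO}. Suppose that $\log\varphi=\sum_{k\ne0}l_kw^k$ is analytic near a circle, and put $b=\exp(\sum_{k<0}l_kw^k-\sum_{k>0}l_kw^k)$. Then
\[
D_n(\varphi)=e^{\sum_{k\geq1}kl_kl_{-k}}\det(1-\mathcal K)_{\ell^2(n,n+1,\dots)},\qquad \mathcal K_{ij}=\sum_{r\ge1}b_{i+r}(1/b)_{-j-r}.
\]
Here $b=(1-1/w)^ce^{na^2w}$, the exponent equals $cna^2$, and
\[
\mathcal K_{ij}=\frac1{(2\pi i)^2}\oint\oint\frac{b(v)}{b(y)}\,\frac{y^j\,dy\,dv}{v^{i+1}(v-y)},\qquad 1<|y|<|v|.
\]
Use $\det(1-AB)=\det(1-BA)$ to pass to an operator on the $v$-circle, and sum the geometric series. The new kernel is
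\[
\frac{b(v')\,v'^{-n}}{(2\pi i)^2}\oint\frac{y^n\,dy}{b(y)(v-y)(v'-y)},
\]
which is $K^\ep$ in the variable $\zeta$. In each term of the Fredholm series we may shrink the $y$-contour to $\Sigma_1^\ep$. We may then open the $v$-contour to $\Sigma_2$, because $b(v)$ is bounded at infinity to the left of that line. This proves the determinant formula, and positivity follows from \eqref{toep}.

The jump relations make the right side of \eqref{rep} entire, and it is asymptotic to $z^n$. So it is a monic polynomial $P$ of degree $n$. Between the two contours,
\[
a^{-n}P(aw)\varphi(w)=w^ne^{-na^2w}M^\ep_{11}+\ep^{-c}e^{-na^2}(1-1/w)^cM^\ep_{12}.
\]
The second term is analytic outside $\Sigma_1^\ep$ and is $O(1/w)$, so it contributes nothing to \eqref{contour}. The first term is analytic to the left of $\Sigma_2$. It contributes nothing for $k<n$, and gives \eqref{hrep} for $k=n$.
\end{proof}

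\subsection{The double scaling limit and proof of Theorems~\ref{thm1} and~\ref{thm4}}

Let $c$ range over a compact set, and let $s\ge-L$. If $y$ is within $3\ep/2$ of $[-1,0]$, then $\log|1+y|\le\Re y-\frac12(\Re y)^2+C\ep^2$. If $|\Re\xi-2|\le\frac12$, then
\[
|1+\ep\xi|^{-n}e^{\Re\xi/\ep}\le C\big(1+(\Im\xi)^2/2n\big)^{-n/2}.
\]
Thus, for each fixed $r$ and large $n$,
\begin{equation}\label{bounds}
|\omega_\ep(\eta)|\le Ce^{s\Re\eta-|\eta|^2/3},\qquad |\omega_\ep(\xi)|^{-1}\le C_re^{-s\Re\xi}|\xi|^{-r}
\end{equation}
within distance $\frac12$ of $\Sigma_1^\ep$ and $\Sigma_2$, respectively.

For $\frac12\le|\zeta|\le n^{1/6}$, Taylor's formula gives $\omega_\ep/\omega=1+O(\ep|\zeta|^3)$. By \eqref{bounds}, the region $|\zeta|>n^{1/6}$ contributes an amount that is smaller than these bounds by a factor $O(\ep)$. It follows that
\begin{equation}\label{Kdiff}
|K^\ep(\xi,\xi')-K(\xi,\xi')|\le C\ep\,e^{-s}|\xi'|^{-2}.
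\end{equation}
Hadamard's inequality now gives, uniformly for $-L\le s<\sqrt n$,
\begin{equation}\label{conv}
e^{-cna^2}D_n(\varphi)=\det(1-K^\ep)=\tau_c(s)+O(\ep).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Fix $s\in\R$ and let $a^2=1-s/\sqrt n$. The left side of \eqref{conv} is positive, so $\tau_c\ge0$ on $\R$. A real zero would therefore have even order, contrary to Proposition~\ref{prop23}. Hence $\tau_c>0$, and $\sigma$, $\alpha$, $\beta$, $m_{ij}$ are real-analytic on $\R$.

Now let $-1<c<0$ and put $\tilde\beta=e^{s^2/2}\beta$. We have $m_{22}=\tau_{c+1}/\tau_c>0$, and \eqref{atzero} gives $\tilde\beta'=-c\,e^{s^2/2}m_{21}m_{22}$. At a critical point of $\tilde\beta$ we therefore have $m_{21}=0$ and $m_{11}m_{22}=1$, so that $\tilde\beta''=-c\tilde\beta$. Thus $\tilde\beta$ has no positive local maximum. By \eqref{large}, it is positive near $+\infty$ and tends to $0$ there. It follows that $\tilde\beta>0$ on $\R$, and by \eqref{dict} the function $Y$ has no real poles.

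A critical point of $\tilde\beta$ would be a strict minimum, and would be followed by a positive maximum. So there is none, and $m_{21}$ never vanishes. By \eqref{atzero}, $m_{12}$ solves the linear equation $m_{12}'=-(c\,m_{21}m_{22}/\beta)\,m_{12}$. It is not identically zero, by \eqref{large}, so it never vanishes. Hence $\alpha=c\,m_{12}m_{21}/\beta\ne0$.
\end{proof}

\begin{Remark}
The kernel in \cite[Section~2.3]{BEG} has the prefactor $2i\sin(\pi\gamma)/4\pi^2$ and involves an integral over a vertical line. With the upward orientation, parametrizing that line gives $-\sin(\pi\gamma)/2\pi^2$. The kernel discretized in \cite[Section~2.4]{BEG} has the opposite sign. This appears to explain the zeros observed there.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Combine \eqref{toep} and \eqref{conv} with
\[
G(n+c+1)/G(n+1)=(2\pi)^{c/2}n^{nc+c^2/2}e^{-nc}\big(1+O(1/n)\big).
\]
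The case $a=0$ follows by continuity.

For \eqref{W}, the Gram matrix splits into $d$ blocks indexed by $\ell$, as in \cite{DS}. By the substitution in \eqref{fold}, the determinant of each block, divided by its value at $t=0$, is $e^{kNt^2}D_k(\varphi)$ with $c=-\gamma$ and $ka^2=Nt^2$. Apply \eqref{conv} and Theorem~\ref{thm1}, and note that the values of $\gamma$ add up to $(d-1)/2$.
\end{proof}

\subsection{Asymptotics for the Gaussian polynomials and proof of Theorem~\ref{thm3}}

Let $c>-1$ and $|s|\le L$. By Theorem~\ref{thm1}, $(1-K)^{-1}$ is uniformly bounded. Then \eqref{Kdiff} gives $M_{12}^\ep=M_{12}+O(\ep)$ on $\Sigma_2$. Insert this in \eqref{inteq}. When $\zeta$ is close to a contour, we move that contour locally by $\frac12$, as \eqref{bounds} permits. We find that $M^\ep_{11}$ and $M_{12}^\ep$ are uniformly bounded in the plane, and that they equal $M_{11}+O(\ep)$ and $M_{12}+O(\ep)$ for bounded $\zeta$. Expanding the Cauchy kernel gives, for $|\zeta|\ge1$,
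\begin{equation}\label{exp}
M_{11}^\ep=1-\frac{\sigma+O(\ep)}\zeta+O(\zeta^{-2}),\qquad M^\ep_{12}=\frac{\alpha+O(\ep)}\zeta+O(\zeta^{-2}).
\end{equation}

Away from $z=1$ we have $1/\zeta=\ep(1+O(\ep))/(z-1)$. So the two terms of \eqref{rep}, where present, are $A_n$ and $B_n$. Both are present near $\mathcal C\setminus\{1\}$. On closed subsets of the exterior of $\mathcal C$, the second term is absent or exponentially smaller than the first. On compact subsets of the interior their roles are reversed. This proves Theorem~\ref{thm3}.

For later use, \eqref{rep} and \eqref{hrep} also give
\begin{equation}\label{gloc}
P_n(z)=z^n\ep^{-c}\big(f(\zeta;s)+O(\ep)\big)\ \text{ for bounded }\zeta,\qquad
h_n=\sqrt{2\pi^3/n}\;e^{-n}\big(1+\ep\sigma+O(\ep^2)\big).
\end{equation}

\section{Asymptotic analysis for a general potential}\label{sec4}

In this section $\delta>0$ is small and fixed. Constants $C$ and implied constants may depend on $\delta$, but $C_1$ and $C_2$ do not. A quantity is \emph{negligible} if it is exponentially small in the degree.

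\subsection{Estimates for the Gaussian model}

Let $P^{\rm G}$ be the Gaussian polynomial of degree $m$, in the variable $w$, with the charge at $b>0$. Let $h^{\rm G}$ be its squared norm. We now put $\ep=m^{-1/2}$ and assume that $b=1+O(\ep)$. Write
\begin{gather*}
w=e^{x+i\theta},\qquad \A_r=\{|x|\le r\},\qquad R_0=e^{2x}-1-2x,\\
g_m=w^{-m}P^{\rm G},\qquad F=(1-b/w)^cg_m,
\end{gather*}
and introduce the measures
\[
d\nu_0=\frac{|w|^{2c}e^{-mR_0}}{e^mh^{\rm G}}\,dA,\qquad d\varrho=|1-b/w|^{2c}\,d\nu_0,\qquad d\nu=|g_m|^2d\varrho=|F|^2d\nu_0.
\]
Then $\nu_0$ is radial, $\nu$ is a probability measure, and $\int w^{-l}\,\overline{g_m}\,d\varrho=0$ for $1\le l\le m$.

With $\zeta=(w/b-1)/\ep$, formula \eqref{rep} reads $F=\chi_1M^\ep_{11}+\chi_2M^\ep_{12}/\omega_\ep$. Completing the square gives
\begin{equation}\label{second}
|\omega_\ep|^{-1}e^{-mR_0/2}\le\ep^{-c}|1-b/w|^ce^{-m|w-b|^2/2}.
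\end{equation}
Consequently
\begin{equation}\label{ptw}
|g_m|e^{-mR_0/2}\le m^C\ \text{ on }\C,\qquad |g_m|e^{-mR_0/2}\le m^Ce^{-m\delta^2/8}\ \text{ off }\A_\delta.
\end{equation}
The last bound also holds for the integral of $|g_m|e^{-mR_0/2}|w-b|^{2c}$ over $\C\setminus\A_\delta$.

\begin{Lemma}\label{lem41}
\textup{(a)} We have
\[
\int_{\A_\delta}\Big(\big||F|^2-1\big|+|F-1|^2\Big)e^{mx^2/10}\,d\nu_0=O(\ep).
\]
In particular $\int_{\A_\delta}e^{mx^2/10}d\nu=O(1)$. For bounded $A(\theta)$, both $\int_{\A_\delta}xA\,d\nu$ and $\int_{\A_\delta}mx^3A\,d\nu$ are $O(1/m)\sup|A|$.

\textup{(b)} If $r$ is holomorphic for $x\ge-2\delta$ and vanishes at infinity, then
\[
\Big|\int_{\A_\delta}r\,\overline{g_m}\,d\varrho\Big|\le Ce^{-m\delta^2/10}B,\qquad B=\max_{\A_{2\delta}}|r|e^{-mR_0/2}.
\]

\textup{(c)} If $k$ is holomorphic on $\A_{3\delta}$ and $|k|\le1$ there, then
\[
\int_{\A_\delta}k\,d\nu=\frac1{2\pi i}\oint k\,\frac{dw}w+O(1/m).
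\]
\end{Lemma}

\begin{proof}
(a) On $\A_\delta$ we have $d\nu_0\asymp\ep\,e^{-mR_0}dA(\zeta)$ and $R_0\ge x^2$. Inside $\Sigma_1^\ep$ we have $|\zeta|\le C(1+|x|/\ep)$. Together with \eqref{second}, this gives
\[
|F-M^\ep_{11}|\,e^{-mR_0/2+mx^2/20}\le C(1+|\zeta|^c)e^{-|\zeta|^2/C}.
\]
Since $c>-1$, we may replace $F$ by $M^\ep_{11}$ at a cost $O(\ep)$.

By \eqref{exp}, $|M_{11}^\ep-1|^2\le C(1+|\zeta|)^{-2}$. The identity $e^{2x}=b^2|1+\ep\zeta|^2$ shows that $\Re\zeta=O(1+|x|/\ep+\ep|\zeta|^2)$. As $\sigma$ is real, \eqref{exp} then gives
\[
|M^\ep_{11}|^2-1=O\big(\ep+(1+|x|/\ep)(1+|\zeta|)^{-2}\big).
\]
Integrating these two bounds proves the first claim. For the odd moments, this claim lets us replace $\nu$ by $\nu_0$ at a cost $O(\ep^2)$. The density of $\nu_0$ in $(x,\theta)$ is a bounded constant times $\ep^{-1}e^{-2mx^2+O(|x|+m|x|^3)}$, and its leading part is even in $x$.

(b) Write $r=\sum_{l\ge1}r_lw^{-l}$ and $E_l(x)=-lx-mR_0/2$. Cauchy's estimate gives $|r_l|\le Be^{-E_l(x)}$ for $-2\delta\le x\le0$. The function $E_l$ is concave, with its maximum where $e^{2x}=1-l/m$. Let $l_0=m(1-e^{-4\delta})$.

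For $l\le l_0$ the maximum lies in $[-2\delta,0]$, so $|r_lw^{-l}|e^{-mR_0/2}\le B$ on all of $\C$. By orthogonality, the integral of this term over $\A_\delta$ is minus its integral over the complement. That is $O(m^Ce^{-m\delta^2/8})B$, by the sentence after \eqref{ptw}.

For $l>l_0$ we have $E_l'(-2\delta)=l_0-l$, and $E_l''\le-m$ for $x\ge-2\delta$. Hence $|r_lw^{-l}|e^{-mR_0/2}\le Be^{-(l-l_0)\delta-m\delta^2/2}$ on $\A_\delta$. Use \eqref{ptw} and sum over $l$.

(c) The constant Laurent coefficient of $k$ gives the main term, since $1-\nu(\A_\delta)$ is negligible. Let $k_-$ and $k_+$ collect the negative and positive powers. Part (b) with $r=k_-g_m$ shows that $\int_{\A_\delta}k_-\,d\nu$ is negligible. The same applies to $\overline{k_+(1/\bar w)}$. Finally, $k_+(w)=k_+(1/\bar w)+xA(\theta)+O(x^2)$ with $A$ bounded, and (a) finishes the proof.
\end{proof}

\subsection{Transforming the weight}

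Let $Q$ be admissible, and put $R=Q-\log|\phi|^2-\Re\mathcal G$. In $\Omega$ this equals $Q-\check Q$. So $R$ vanishes to second order on $\Gamma$, and near $\Gamma$ it equals $2\,\partial\bar\partial Q\,\operatorname{dist}(z,\Gamma)^2+O(\operatorname{dist}(z,\Gamma)^3)$.

Define $\kappa$ by $2\pi\sqrt\kappa=\int_\Gamma\sqrt{\partial\bar\partial Q}\,|dz|$. Parametrize $\Gamma$ counterclockwise by $d\theta=\sqrt{\partial\bar\partial Q/\kappa}\,|dz|$. This parametrization is analytic, so $e^{i\theta}$ extends to a conformal map $w=\psi(z)$ from a neighbourhood of $\Gamma$ onto a neighbourhood of the unit circle. On $\Gamma$ we have $\kappa|\psi'|^2=\partial\bar\partial Q$. Rotate $\psi$ so that $b=\psi(a)>0$, and take
\[
m=\lfloor\kappa n\rfloor.
\]
Then $R=2\kappa x^2+O(|x|^3)$ along the whole of $\Gamma$, so that
\begin{equation}\label{match}
mR_0-nR=mx^3A(\theta)+O(x^2+mx^4)
\end{equation}
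with $A$ real-analytic.

We identify $\A_r$ with its preimage under $\psi$, and set $\Omega_r=\Omega\cup\A_r\cup\{\infty\}$. The function $J_0(w)=d\log\phi/d\log\psi$ is holomorphic on $\A_{6\delta}$ and equals $|\phi'/\psi'|$ on $\Gamma$. The point $a_0=\psi^{-1}(1)$ is within $O(\ep)$ of $a$, and therefore
\begin{equation}\label{scales}
\ep J_0(1)=\mu^{-1}+O(1/n),\qquad \sqrt m(1-b^2)=s+O(\ep).
\end{equation}
Since $\sigma$ and $f$ are smooth in $s$, the estimates \eqref{exp} and \eqref{gloc} hold for $P^{\rm G}$ with $\sigma=\sigma(s)$ and $f=f(\cdot\,;s)$.

\subsection{The approximate polynomial}

We would like to use $g_m(\psi)$, but it does not extend to $\Omega$. We correct it by a scalar factorization. Put
\[
\Lambda=\frac{\ep\sigma J_0(1)\,\phi(a_0)}{\phi-\phi(a_0)},\qquad \Theta=\frac{\ep\sigma}{\psi-1}-\Lambda.
\]
The poles at $a_0$ cancel. So $\Theta$ is holomorphic and $O(\ep)$ on $\A_{6\delta}$. On $\Gamma$, $2\Re\Theta$ is the constant $\ep\sigma(J_0(1)-1)$.

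By \eqref{exp}, $\log F(\psi)+\ep\sigma/(\psi-1)=O(1/n)$ for $\delta/2\le x\le6\delta$. Use Cauchy's formula in $z$ to write this function as $\rho_++\rho_-$. Here $\rho_+$ is holomorphic and $O(1/n)$ inside the curve $x=5\delta$. The part $\rho_-$ is holomorphic and $O(1/n)$ outside the curve $x=\delta$, and vanishes at infinity.

The function
\[
E=\mathcal D\,(1-b/\psi)^c\,e^{\Theta-\rho_+}
\]
continues holomorphically and without zeros to $\A_{5\delta}$, because the singularities at $z=a$ cancel. Define
\begin{equation}\label{v}
v=\begin{cases}\Phi_nE\,g_m(\psi)&\text{on }\A_{5\delta},\\ \Phi_n\mathcal D\,e^{-\Lambda+\rho_-}&\text{outside the curve }x=\delta.\end{cases}
\end{equation}
The two expressions agree where both apply. Thus $v$ is holomorphic at the finite points of $\Omega_{5\delta}$, and $v\sim z^n$ at infinity.

Set
\[
\mathcal N=\rr^{2n+2c+1}e^{-n\mathcal G(\infty)-2\mathcal H(\infty)}\sqrt\kappa\,e^mh^{\rm G}\,e^{\ep\sigma(J_0(1)-1)},\qquad d\mm=\mathcal N^{-1}|z-a|^{2c}e^{-nQ}dA.
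\]
By \eqref{gloc} and \eqref{scales}, $\mathcal N$ has the form of the right side of Theorem~\ref{thm2}(4). From now on $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mm)$. Substituting the definitions gives $|\Phi_nE|^2d\mm=J\,d\varrho$ on $\A_{5\delta}$, where
\[
J=\frac{|\phi'|\,|e^{2\mathcal H}|\,|\phi/\psi|^{2c}}{\sqrt\kappa\,|\psi'|^2}\;\big|e^{\Theta-\rho_+}\big|^2e^{-\ep\sigma(J_0(1)-1)}\;e^{mR_0-nR}.
\]
The fraction equals $J_0$ on $\Gamma$, and the middle factor is $1+O(\ep|x|+1/n)$. For small $\delta$, \eqref{match} therefore yields
\begin{equation}\label{J}
J=J_0(w)+xA_1(\theta)+mx^3A_3(\theta)+O\big(\ep^2e^{mx^2/40}\big),\qquad J^{\pm1}\le Ce^{C_1m|x|^3},
\end{equation}
with $A_1$ and $A_3$ bounded in $C^1$. In particular $|J-J_0|^2/J\le C\ep^2e^{mx^2/10}$.

\subsection{Error estimates}

\begin{Lemma}\label{lem42}
If $q$ is holomorphic in $\Omega$ and $O(z^n)$ at infinity, then $|q/v|\le C\|\1_{\A_\delta}q\|$ outside the curve $x=\delta$.
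\end{Lemma}

\begin{proof}
Choose a constant $x_0>0$ such that the curve $x=x_0\ep$ encloses $a$. The function $q/(\Phi_n\mathcal D)$ is holomorphic outside this curve, including at infinity. In the band $x_0\ep\le x\le(x_0+1)\ep$ we have $|\Phi_n\mathcal D|^2d\mm\asymp\ep^{-1}dA$. Average Cauchy's formula over the level curves of $x$ in the band. Then apply the Cauchy--Schwarz inequality and \eqref{v}.
\end{proof}

The next lemma is the main step. It says that $v$ is almost orthogonal to polynomials of lower degree.

\begin{Lemma}\label{lem43}
Let $k$ be holomorphic on $\A_{4\delta}$ with $|k|\le1$, and let $q$ be a polynomial of degree at most $n$. Then
\begin{align}
\int_{\A_\delta}k\,|v|^2\,d\mm&=\frac1{2\pi i}\oint_\Gamma k\,\frac{d\phi}\phi+O(n^{-1}),\label{dens}\\
\int_{\A_\delta}q\,k\,\bar v\,d\mm&=\frac1{2\pi i}\oint_{x=4\delta}\frac{qk}v\,\frac{d\phi}\phi+O(n^{-3/4})\|q\|.\label{orth}
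\end{align}
\end{Lemma}

\begin{proof}
The left side of \eqref{dens} is $\int_{\A_\delta}kJ\,d\nu$. By \eqref{J} and Lemma~\ref{lem41}(a), replacing $J$ by $J_0$ costs $O(1/n)$. Lemma~\ref{lem41}(c) then gives \eqref{dens}, since $J_0\,dw/w=d\phi/\phi$.

For \eqref{orth}, assume $\|q\|=1$ and put $g=qk/(\Phi_nE)$. The left side is $\int_{\A_\delta}g\,\overline{g_m}\,J\,d\varrho$, and $\int_{\A_{4\delta}}|g|^2J\,d\varrho\le1$. Apply the mean value inequality on annuli of radii comparable to $1/n$ that stay at distance $1/n$ from $b$. With \eqref{J}, this gives
\begin{equation}\label{sup}
|g|\,e^{-mR_0/2}\le n^Ce^{C_2m\delta^3}\qquad\text{on }\A_{2\delta}.
\end{equation}

\emph{Step 1: replacing $J$ by $J_0$ costs $O(\ep^{3/2})$.} On the annulus cut along $\theta=0$, put $\tilde g=(1-b/w)^cg$. Then $g\,\overline{g_m}\,d\varrho=\tilde g\,\bar F\,d\nu_0$ and $\int_{\A_\delta}|\tilde g|^2J\,d\nu_0\le1$. Let $\vartheta(\theta)$ be a smooth function equal to $0$ for $|\theta|\le\ep$ and to $1$ for $2\ep\le|\theta|\le\pi$, with $|\vartheta'|\le C/\ep$. By Lemma~\ref{lem41}(a),
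\[
\int_{\A_\delta}|\bar F-\vartheta|^2e^{mx^2/10}d\nu_0=O(\ep).
\]
By the Cauchy--Schwarz inequality, we may therefore replace $\bar F$ by $\vartheta$ in $\int_{\A_\delta}\tilde g\bar F(J-J_0)\,d\nu_0$ at a cost $O(\ep^{3/2})$.

Put $y=x/\ep$. By \eqref{J}, up to a bounded constant factor,
\[
(J-J_0)\,d\nu_0=\big(yA_1+y^3A_3+O(\ep\,e^{y^2/10})\big)e^{-2y^2}\,dx\,d\theta.
\]
The remainder contributes $O(\ep^2)$, again by the Cauchy--Schwarz inequality. For odd $l$ we have $y^le^{-2y^2}=\ep\,\partial_x[\Pi_l(y)]$, where $\Pi_l$ is a polynomial times $e^{-2y^2}$. Integrate by parts in $x$, use $\partial_x\tilde g=-i\partial_\theta\tilde g$, and integrate by parts in $\theta$. The boundary terms at $x=\pm\delta$ are negligible by \eqref{sup}. What remains, for $l=1,3$, is
\[
-i\ep\int_{\A_\delta}\tilde g\,(\vartheta A_l)'\,\Pi_l(y)\,dx\,d\theta=O\big(\ep^2\,\|(\vartheta A_l)'\|_{L^2(d\theta)}\big)=O(\ep^{3/2}).
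\]

\emph{Step 2: evaluating $\int_{\A_\delta}gJ_0\,\overline{g_m}\,d\varrho$.} The function $h=gJ_0/g_m=qkJ_0/v$ is holomorphic for $\delta\le x\le4\delta$, and it is bounded there by Lemma~\ref{lem42}. Split its Laurent series in $w$ as $h_++h_-$, where $h_+$ contains the nonnegative powers. Then $h_+$ is holomorphic and bounded for $x\le3\delta$.

The function $r=gJ_0-h_+g_m$ is holomorphic on $\A_{3\delta}$, and equals $h_-g_m$ for $x\ge\delta$. So Lemma~\ref{lem41}(b) applies to it. By \eqref{sup} and \eqref{ptw}, its contribution is $O(n^Ce^{C_2m\delta^3-m\delta^2/10})$, which is negligible for small $\delta$. By Lemma~\ref{lem41}(c), the remaining term is
\[
\int_{\A_\delta}h_+\,d\nu=h_+(0)+O(1/n).
\]
Finally, $h_+(0)$ is the contour integral in \eqref{orth}.
\end{proof}

We pass from $v$ to true polynomials by the $\bar\partial$-correction used in \cite{HW}.

\begin{Lemma}\label{lem44}
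Let $k$ be holomorphic on $\Omega_{5\delta}$ with $|k|\le1$. There is a polynomial $[kv]$ of degree at most $n$, whose coefficient of $z^n$ is $k(\infty)$, such that $\|[kv]-\1_{\A_\delta}kv\|$ is negligible.
\end{Lemma}

\begin{proof}
Let $\chi$ be a smooth cutoff equal to $1$ on $\Omega_\delta$ and to $0$ off $\Omega_{2\delta}$. The function $kv\,\bar\partial\chi$ is supported in $-2\delta\le x\le-\delta$, where $\check Q=Q$ is smooth and strictly subharmonic. H\"ormander's estimate \cite[Section~4.2]{Ho}, with the subharmonic weight $n\check Q$, provides $u$ with $\bar\partial u=kv\,\bar\partial\chi$ and
\[
\int_\C|u|^2e^{-n\check Q}dA\le\int_\C\frac{|kv\,\bar\partial\chi|^2}{n\,\partial\bar\partial Q}\,e^{-nQ}dA.
\]
By \eqref{ptw} and \eqref{J}, the right side divided by $\mathcal N$ is negligible. Since $\check Q=\log|z|^2+O(1)$ at infinity, $u=O(z^{n-2})$. So $[kv]=\chi kv-u$ is a polynomial with the stated coefficient.

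For $|z-a|\ge1/n$, the growth condition on $Q$ gives $|z-a|^{2c}e^{-nQ}\le n^Ce^{-n\check Q}$. Near $a$ the function $u$ is holomorphic, and the mean value inequality applies. Hence $\|u\|$ is negligible.

The norm of $\chi kv$ over $-2\delta\le x\le-\delta$ is negligible as above. On $\Omega\setminus\A_\delta$, \eqref{v} gives $|v|^2d\mm\le C\sqrt n\,e^{-n(Q-\check Q)}dA$, and this has negligible integral.
\end{proof}

\subsection{Asymptotics for the polynomials $P_n$ and proof of Theorem~\ref{thm2}}

The polynomial $e=P_n-[v]$ has degree less than $n$, so it is orthogonal to $P_n$. For $q=e$ and $k=1$ the contour integral in \eqref{orth} vanishes, since $e/v$ is holomorphic outside the contour and vanishes at infinity. Therefore
\[
\|e\|^2=-\langle e,[v]\rangle=O(n^{-3/4})\|e\|,\qquad\text{and so}\qquad \|e\|=O(n^{-3/4}).
\]

\textbf{The norm.} By \eqref{dens}, $h_n/\mathcal N=\|[v]\|^2-\|e\|^2=1+O(1/n)$. This is (4).

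\textbf{The exterior region.} Let $z_0\in\Omega$ be bounded away from $\Gamma$. For small $\delta$, the point $z_0$ lies outside $\A_{6\delta}$, and the functions
\[
k=\frac1{\overline{\phi(z_0)}\,\phi-1},\qquad k^*=\frac\phi{\phi(z_0)-\phi}
\]
are holomorphic and uniformly bounded on $\Omega_{5\delta}$ and $\A_{5\delta}$, respectively. We compute $\langle e,[kv]\rangle$ in two ways.

Since $k(\infty)=0$, the polynomial $[kv]$ is orthogonal to $P_n$. So \eqref{dens} gives
\[
\langle e,[kv]\rangle=-\langle[v],[kv]\rangle=O(1/n).
\]
On the other hand, $\bar k=k^*$ on $\Gamma$, so $\bar k-k^*=O(x)$. Also $\|\1_{\A_\delta}xv\|=O(\ep)$, by \eqref{J} and Lemma~\ref{lem41}(a). Hence \eqref{orth} gives
\[
\langle e,[kv]\rangle=\frac1{2\pi i}\oint_{x=4\delta}\frac ev\,\frac{d\phi}{\phi(z_0)-\phi}+O(\ep\|e\|)=\frac{e(z_0)}{v(z_0)}+O(n^{-5/4}).
\]
By Lemma~\ref{lem42}, $([v]-v)/v$ is negligible at $z_0$. Thus $P_n(z_0)=v(z_0)(1+O(1/n))$. Part (1) now follows from \eqref{v} and \eqref{scales}.

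\textbf{The region near $\Gamma$ and away from $a$.} The function $\mathcal E=(P_n-v)/(\Phi_nE)$ is holomorphic on $\A_\delta$, and
\begin{equation}\label{Eest}
\int_{\A_\delta}|\mathcal E|^2J\,d\varrho=O(\ep^3).
\end{equation}
For $x=O(\ep)$ and away from $b$, we have $J\,d\varrho\asymp\ep^{-1}dA$. The mean value inequality on discs of radius $\ep$ then gives $\mathcal E=O(\ep)$. In this region $F=1+O(\ep)$, by \eqref{exp} and \eqref{second}, and $e^{\Theta-\rho_+}=1+O(\ep)$. This proves (2).

\textbf{The neighbourhood of $a$.} Put $\zeta'=(\psi/b-1)/\ep$. By \eqref{scales}, $\zeta'=\zeta+O(\ep)$. For bounded $\zeta'$ we have $J\,d\varrho\asymp\ep^{1+2c}|\zeta'|^{2c}dA(\zeta')$. So \eqref{Eest} and the maximum principle give $\ep^c\mathcal E=O(\ep)$. By \eqref{gloc}, $\ep^cg_m(\psi)=f(\zeta;s)+O(\ep)$. Finally,
\[
E=\Big(\frac{\rr(\phi-\phi(a))}{z-a}\Big)^c\Big(\frac{1-b/\psi}{1-\phi(a)/\phi}\Big)^c\big(1+O(\ep)\big)=(\rr\phi'(a))^c(\ep\mu)^c\big(1+O(\ep)\big).
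\]
Inserting these three estimates in $P_n=\Phi_nE\,(g_m(\psi)+\mathcal E)$ gives (3). This completes the proof of Theorem~\ref{thm2}. \qed

\end{document}
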